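\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\NN}{\mathbb N}
\newcommand{\FIop}{\mathbf{FI^{op}}}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{A converse to the image closure theorem for symmetric wide-matrix varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Draisma, Eggermont, Farooq and Meier proved that image closures of equivariant maps from schemes of $k\times\NN$-matrices to tensor spaces are topologically $\Sym(\NN)$-Noetherian. We prove a converse. A symmetric closed cone $X$ of tensors is such an image closure if and only if $X\times X$ is Noetherian, and if and only if $X$ is Noetherian under increasing maps. Without the cone hypothesis, all products of copies of $X$ with wide-matrix spaces are Noetherian if and only if the points of $X$ are entrywise quotients of tensors of bounded rank. Both results hold for tensors of any order over any Noetherian ring. Over a field, we also show that an irreducible Noetherian variety has at most linear dimension growth.
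\end{abstract}

\maketitle

\section{Introduction}

The space of $k\times\NN$-matrices is Noetherian up to permutations of its columns \cite{Co,AH,HS}, whereas spaces of tensors with two or more infinite indices are not. Many finiteness theorems for symmetric varieties of tensors are therefore proved by covering the variety with wide matrices. The general form of this method is the theorem of Draisma, Eggermont, Farooq and Meier \cite{DEFM}: image closures of wide-matrix schemes are topologically Noetherian, and are cut out by finitely many orbits of equations.

Varieties obtained in this way have two further properties. Their products are again Noetherian, and they remain Noetherian when permutations are replaced by increasing maps, as in the theory of equivariant Gr\"obner bases. We show that a cone with \emph{either} property comes from wide matrices. For arbitrary schemes, we determine the largest class of Noetherian schemes that contains the wide-matrix spaces and is closed under products.

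\subsection{Main Theorem}

Let $K$ be a Noetherian ring; all fields are $K$-algebras. An \emph{off-diagonal tensor} of order $e$ on a set $S$ has an entry for each $e$-tuple of distinct elements of $S$. A \emph{tensor space} $E$ assigns to each finite set $S$ the affine space of finite lists of such tensors, of prescribed orders. Restriction along injections makes $E$ an $\FIop$-scheme, and every affine $\FIop$-scheme of finite type is a closed subscheme of some $E$. We write $W_k$ for the space of $k\times S$-matrices.

Throughout, \emph{Noetherian} means topologically Noetherian: descending chains of reduced closed $\FIop$-subschemes stabilise. We call $X$ \emph{$\Inc$-Noetherian} if the same holds for systems of closed subsets of the $X([n])$ that are only required to be stable under restriction along increasing maps.

Let $X\subseteq E$ be closed. We use the following notions.
\begin{itemize}
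\item $X$ is a \emph{cone} if it is stable under the scalings $y\mapsto\lambda^{w(y)}y$, for some positive integer weights $w(y)$ of the tensors in the list.
\item $X$ has \emph{bounded rank} if the off-diagonal submatrices of the flattenings of its points have bounded rank (see \S\ref{ss:arrays}).
\item $X$ has \emph{bounded quotient rank} if there is an $r$ with the following property. Each tensor $y$ of each point of $X$ over an algebraically closed field is an entrywise quotient $g/h$, where $g,h$ have tensor rank at most $r$ and no off-diagonal entry of $h$ is zero.
\item A \emph{staircase} in $X$ is a point on an infinite index set $T\sqcup(\NN\times[m])$, with $T$ finite, whose entries depend on the $\NN$-coordinates of their indices only through the relations $<,=,>$ among them, and do depend on these relations.
\end{itemize}
The basic staircases are the adjacency matrices of an infinite matching and of an infinite linear order.

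\begin{thm}[Main Theorem]\label{thm:main}
For a closed subscheme $X$ of a tensor space, the following are equivalent.
\begin{enumerate}
\item $X^n\times W_k$ is Noetherian for all $n$ and $k$.
\item $X^4\times W_k$ is Noetherian for all $k$.
\item $X$ has bounded quotient rank.
\end{enumerate}
They imply that $X$ is defined, as a set, by finitely many orbits of equations. If $X$ is a cone, then they are also equivalent to each of the following.
\begin{enumerate}\setcounter{enumi}{3}
\item $X\times X$ is Noetherian.
\item $X$ is $\Inc$-Noetherian.
\item $X$ contains no staircase.
\item $X$ has bounded rank.
\item As a set, $X$ is the image closure of a morphism from a closed subscheme of some $W_k$.
\end{enumerate}
\end{thm}

The chains that refute (4) and (5) will come from points indexed by $\NN$. So for a closed cone of infinite tensors, these conditions can also be read as $\Sym(\NN)$- and $\Inc(\NN)$-Noetherianity.

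\begin{cor}\label{cor:secant}
Let $X$ be a cone over an algebraically closed field. Then its secant variety $\overline{X+X}$ is Noetherian if and only if $X$ has bounded rank.
\end{cor}

\begin{cor}\label{cor:decide}
Conditions (1)--(8) are decidable for a cone given by finitely many orbits of equations over a computable field.
\end{cor}

For irreducible varieties, Noetherianity alone is already a strong constraint.

\begin{thm}\label{thm:growth}
Let $K$ be a field, and let $X$ be defined by a $\Sym(\NN)$-stable prime ideal. If $X$ is Noetherian, then $\dim X([N])=O(N)$. In particular, a morphism between tensor spaces has a Noetherian image closure if and only if it involves only the source tensors of order at most one.
\end{thm}

\subsection{Relations to existing literature}

The equivalence of (7) and (8) is in \cite{DEFM}, and the finiteness properties of such schemes follow from that paper. The main new implications are (2)$\Rightarrow$(3) and those from (4) or (5), through (6), to (7). Free matrix spaces are well known not to be Noetherian, because they contain cycles of all lengths; see \cite{Dr}. Our task is to find such an obstruction inside an arbitrary closed subscheme. All our results are topological, and we do not address the conjecture on kernels in \cite{DEFM}.

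Over a fixed finite alphabet, matrices with many distinct columns contain large submatrices of staircase shape \cite{DOOV,BB,AL}. Generic matrices and Cauchy matrices need not, so the implication (6)$\Rightarrow$(7) requires a degeneration. For adjacency matrices of graphs, Noetherianity is well-quasi-ordering by induced subgraphs. The labelled version of that property was recently analysed in \cite{DL,DMT}, with long paths as the obstruction. A classification of \emph{all} Noetherian schemes would include that of all well-quasi-ordered hereditary graph classes, and we do not give one.

We borrow several ideas. Our ladders are failures of equationality in the sense of Pillay and Srour \cite{PS}. Lemma~\ref{lem:indep} is a field-theoretic relative of the Aldous--Hoover--Kallenberg theory \cite{Ka} and of Shelah's independent systems \cite{Sh}. The proof of finite definability is in the spirit of Pouzet \cite{Po}.

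\begin{ex}
The equations $y_{ij}(x_i-x_j)=1$ define a scheme of bounded quotient rank. It has unbounded rank by Cauchy's determinant formula, so (3) and (7) differ if $X$ is not a cone. The multiples of adjacency matrices of partial matchings form a cone, which is Noetherian by Dickson's lemma but contains a staircase. So $X\times X$ cannot be replaced by $X$ in (4).
\end{ex}

\subsection{Organisation of this paper}

Section~\ref{sec:prelim} sets up arrays and their fields. Section~\ref{sec:noeth} gives a sufficient condition for Noetherianity and two obstructions. Section~\ref{sec:rational} proves (2)$\Rightarrow$(3), and Section~\ref{sec:cones} proves (6)$\Rightarrow$(7). In Section~\ref{sec:proof} we deduce the results above.

\section{Preliminaries}\label{sec:prelim}

\subsection{Arrays}\label{ss:arrays}

Fix $X\subseteq E$ and a bound $d\geq1$ for the orders of the tensors in $E$. An \emph{array} on a possibly infinite set is a list of off-diagonal tensors of these orders, with entries in a field. It lies in $X$ if all its finite restrictions do. Its \emph{rank} is the supremum of the ranks of the matrices $(y(\alpha,a))_{\alpha\in A,a\in B}$. Here $y$ is one of the tensors, $a$ occupies a fixed position, the tuple $\alpha$ fills the other positions, and no element of $B$ occurs in a member of $A$.

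\begin{thm}\label{thm:known}
\begin{enumerate}
\item[(a)] \cite{Co,HS,NR} The space $W_k$ is $\Inc$-Noetherian, hence Noetherian.
\item[(b)] \cite[Section 5]{DEFM} Image closures of closed subschemes of $W_k$ have bounded rank. Conversely, a finite off-diagonal tensor of order at most $d$ and rank at most $l$ can be completed to a tensor whose tensor rank is bounded in terms of $d$ and $l$.
\end{enumerate}
\end{thm}

\subsection{Spreadable arrays}\label{ss:spread}

A \emph{block array} is an array on $T\sqcup(Q\times[m])$, with $T$ finite and $Q$ linearly ordered. Its \emph{blocks} are the sets $\{q\}\times[m]$. The index $(q,c)$ has \emph{colour} $c$, and each element of $T$ has a colour of its own. Thus the entries of a staircase are invariant under increasing relabelling of blocks, but are not determined by the colours of their indices.

A block array is \emph{spreadable} if $Q$ is infinite and increasing relabellings preserve the polynomial relations over $K$ among its entries. Such relabellings then induce isomorphisms between the fields generated by the entries.

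\begin{lem}\label{lem:extract}
Suppose we are given block arrays in $X$ with the same $T$ and $m$ and with arbitrarily many blocks. Then for any infinite $Q$ there is a spreadable array in $X$ that satisfies every Boolean combination of equations over $K$ which holds on all increasing tuples of blocks of the given arrays.
\end{lem}

\begin{proof}
Colour increasing tuples of blocks according to which of finitely many given polynomials vanish. By Ramsey's theorem, any finite part of the requirements can be met. Now apply the compactness theorem for fields over $K$.
\end{proof}

In particular, a spreadable array $p$ can be re-indexed by the lexicographically ordered set $Q=\{0,1,2,\dots\}\times\NN$. We call $\{i\}\times\NN$ the $i$-th \emph{layer}. For a finite set $I$ of positive integers, an \emph{entry on $I$} is one whose indices lie in $T$ and the layers in $\{0\}\cup I$. Let $F_I$ be the perfect closure of the field generated by these entries and the image of $K$. Put $\kappa=F_\emptyset$ and $F=\bigcup_I F_I$, and let $\partial F_I$ be the compositum of the $F_J$ with $J\subsetneq I$. Increasing bijections $I\to J$ induce $\kappa$-isomorphisms $F_I\to F_J$, which we call \emph{translations}.

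We say that $J$ \emph{precedes} $I$ if the largest element of their symmetric difference lies in $I$.

\begin{lem}\label{lem:indep}
Let $I\neq\emptyset$.
\begin{enumerate}
\item[(a)] $F_I$ is linearly disjoint over $\partial F_I$ from the compositum of all $F_J$ with $J$ preceding $I$.
\item[(b)] If $\max J<\min I$, then $F_I$ and $F_J$ are linearly disjoint over $\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
A nontrivial linear relation among elements of $F_I$, with coefficients in the other field, involves finitely many blocks. Move each of these that lies outside the layers $\{0\}\cup I$ to the nearest earlier layer in $\{0\}\cup I$, placing it behind the blocks already involved there and preserving the order. This gives a nontrivial relation among the same elements of $F_I$.

In (b), the new coefficients lie in $\kappa$. In (a), let $J$ precede $I$, and let $i\in I\setminus J$ be the largest element of their symmetric difference. The layers of $J$ above $i$ belong to $I$, and those below $i$ remain below $i$. So $J$ is moved into $\{0\}\cup(I\setminus\{i\})$, and the new coefficients lie in $\partial F_I$.
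\end{proof}

For each $e\geq1$ choose a transcendence basis $t_{[e]}$ of $F_{[e]}$ over $\partial F_{[e]}$ that consists of entries, and let $t_I$ be its translates. By Lemma~\ref{lem:indep}(a), $t=\bigcup_I t_I$ is a transcendence basis of $F/\kappa$. The variables \emph{supported in $I$}, those in $\bigcup_{J\subseteq I}t_J$, form a transcendence basis of $F_I/\kappa$.

Finally, let $p_n$ be the subarray that retains $T$ and the first $n$ blocks of every layer. Every entry belongs to some $p_n$, and $p_n$ has finitely many entries up to translation.

\section{Noetherianity}\label{sec:noeth}

\subsection{A sufficient condition}

\begin{prop}\label{prop:suff}
If $X$ has bounded quotient rank, then every $X^n\times W_k$ is $\Inc$-Noetherian, and $X$ is defined as a set by finitely many orbits of equations.
\end{prop}

\begin{proof}
These products again have bounded quotient rank, so for the first claim it suffices to treat $X$. Parametrise the numerators and denominators by some $W_l$. The nonvanishing of all off-diagonal entries of the denominators defines open sets $U(S)\subseteq W_l(S)$, stable under restriction. Division gives a morphism $\psi:U\to E$ whose image contains $X$. For a descending chain $(X_i)$ in $X$, the closures of the $\psi^{-1}(X_i)$ in $W_l$ stabilise by Theorem~\ref{thm:known}(a). Hence so do the $\psi^{-1}(X_i)$ and the $X_i$.

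Let $X'(S)\subseteq E(S)$ consist of the points whose restrictions to all proper subsets lie in $X$. We claim that the closed subscheme $X'$ has bounded quotient rank. We may assume $|S|>d$. Choose distinct $s_0,\dots,s_d\in S$, write $y=g_i/h_i$ on $S\setminus\{s_i\}$, and extend $g_i,h_i$ by zero. Then $h_iy=g_i$ on all off-diagonal tuples. Each tuple misses some $s_i$, so a generic linear combination of these identities proves the claim.

Thus $X'$ is Noetherian, and for some $n$ the equations of $X$ on at most $n$ indices cut out $X$ in $X'$. Every point outside $X$ has a restriction in $X'\setminus X$. So the same equations cut out $X$ in $E$, and finitely many of them suffice because $K$ is Noetherian.
\end{proof}

\subsection{Ladders}

\begin{de}
A \emph{ladder} in a closed subscheme $Y$ of a tensor space is a regular function $f$ on $Y(T\sqcup\{0,\dots,m\})$, with $m\geq1$, such that for every $N$ some array in $Y$ on $T\sqcup([N]\times\{0,\dots,m\})$ satisfies
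\[
f(i;i,\dots,i)\neq0\ \text{ for all }i,\qquad f(i;j_1,\dots,j_m)=0\ \text{ if }i<\min_c j_c.
\]
Here $f(j_0;j_1,\dots,j_m)$ is the value of $f$ at $T$ and the indices $(j_c,c)$.
\end{de}

\begin{lem}\label{lem:ladder}
If $Y$ has a ladder, then $Y\times Y\times W_k$ is not Noetherian for some $k$.
\end{lem}

\begin{proof}
Take the complete $m$-ary tree of depth $l$. For $\epsilon\in\{0,1\}$, partition its vertices into families, each consisting of a vertex whose depth has parity $\epsilon$ and its children, if any. For $\epsilon=1$ the root forms an additional, first, family, in which it counts as a first child. Number the families by increasing depth. Send the parent in the $i$-th family to $(i,0)$ and its $c$-th child to $(i,c)$. Pulling back the ladder for both values of $\epsilon$ gives an array in $Y\times Y$ on the union of $T$ and the tree.

Use rows of zeros and ones to mark each element of $T$, the root, the leaves, the vertices of each parity, and the $c$-th children for each $c$. This gives a point of $Y\times Y\times W_k$, with $k$ independent of $l$.

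In any point of this product, interpret nonzero coordinates in $W_k$ as marks. Call an index \emph{$0$-reachable} if it is marked as a leaf. Call $v$ \emph{$(n+1)$-reachable} if it is $n$-reachable, or if it is marked with a parity $\epsilon$ and $f(v;w_1,\dots,w_m)\neq0$ in the factor $\epsilon$. Here $f$ is evaluated at indices marked as the elements of $T$, and each $w_c$ must be $n$-reachable and marked as a $c$-th child of the opposite parity. Reachability is an open condition that persists when indices are added. So the points with no $n$-reachable root form a descending chain of closed subschemes $Z_n$.

In our tree the root is $l$-reachable. A nonzero value of $f$ forces some $w_c$ to lie in the family of $v$ or an earlier one, so $n$-reachable vertices have depth at least $l-n$. Hence the point lies in $Z_{l-1}\setminus Z_l$.
\end{proof}

\subsection{Staircases}

For staircases we can do without marks.

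\begin{prop}\label{prop:stair}
If $X$ contains a staircase, then $X\times X$ is not Noetherian and $X$ is not $\Inc$-Noetherian.
\end{prop}

\begin{proof}
We treat together arrays in $X\times X$ and arrays in $X$ on an ordered set. Call an injection between index sets \emph{separating} if it sends entries with different values to entries with different values and, in the ordered case, is increasing.

For $n\geq6$ we construct arrays $q_n$ on countable sets, ordered like $\NN$ in the second case, and finite restrictions $a_n$ of $q_n$, with no separating map from $a_n$ to $q_{n'}$ for $n\neq n'$. This suffices. Indeed, let $f_n$ be the product of all differences of two coordinates that do not vanish at $a_n$. Then $f_n$ vanishes on all restrictions of $q_{n'}$, so imposing the orbits of $f_6,f_7,\dots$ in turn gives a strictly descending chain.

Re-index the staircase by $Q=\mathbb Q$.

\smallskip\noindent
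\emph{Case 1: some entry changes when two of its indices exchange blocks, where these blocks contain no other index of the entry and no such index lies between them.}

Let $T'$ consist of the other indices. Choose disjoint dense subsets $D_1,D_2$ of the interval between the two blocks, and regard them as sets of indices of the two colours involved. Our entry becomes a function $\varphi(a,b)$ on $D_1\times D_2$, with one value for $a<b$ and another for $a>b$.

Let $H_n$ be the path on $n$ vertices with a leaf attached to the third vertex from each end. This tree has no two leaves with a common neighbour, so it is prime with respect to substitution. For $n\neq n'$, neither $H_n$ nor its complement is an induced subgraph of $H_{n'}$. Being a caterpillar, $H_n$ is a permutation graph: there are two linear orders on its vertex set $P_n$ that disagree exactly on the edges.

For a constant $C$ chosen below, give $P_n^C$ and
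\[ S_n=\NN\times P_n^C\times\{1,2\} \]
the two resulting lexicographic orders. By induction on $C$, every partition of $P_n^C$ into $C$ classes has a copy of $P_n$ in one class. The disagreement graph of $S_n$ is built from $H_n$ by substitution and disjoint union. So its prime induced subgraphs on at least four vertices occur in $H_n$.

Embed $S_n$ into $D_1\cup D_2$, increasingly for the first order, with the last coordinate selecting $D_1$ or $D_2$. This gives an array in $X$ on $T'\sqcup S_n$. Use the second order either to define a second such array, or to order the indices, with $T'$ first. This defines $q_n$. Let $a_n$ be its restriction to $T'$ and one copy of $P_n^C\times\{1,2\}$.

Suppose that $\pi:a_n\to q_{n'}$ is separating. Classify the $x\in P_n^C$ by recording, for each of $\pi(x,1)$ and $\pi(x,2)$, either which element of $T'$ it is, or its last coordinate and its positions relative to $\pi(T')$ in both orders. The number of classes is bounded in terms of $|T'|$; let $C$ be this bound. Take a copy $P$ of $P_n$ in one class. Its images avoid $T'$, since $\pi$ is injective.

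For $x,x'\in P$, the entry $\varphi((x,1),(x',2))$ detects whether $x\leq x'$, while its image depends only on whether $\pi(x,1)<\pi(x',2)$. As $\pi$ is separating, these two conditions are either equivalent or opposite. So for $x'<x$, the point $\pi(x',2)$ lies between $\pi(x',1)$ and $\pi(x,1)$, always with the same orientation. Thus $x\mapsto\pi(x,1)$ is monotone on $P$ for the first order. The same holds for the second order. Hence $H_n$ or its complement occurs in $H_{n'}$, and $n=n'$.

\smallskip\noindent
\emph{Case 2: there is no such entry.}

To \emph{scatter} the indices of an entry that lie in one block is to move them to distinct nearby blocks. In the present case their new order is immaterial. Some scattering changes an entry, since otherwise the entries would be determined by colours. Choose one that moves the least possible number $m\geq2$ of indices. Keep only the set $T'$ of the other indices of this entry, the $m$ colours involved, and a small interval $Q'$ of blocks. On $T'\sqcup(Q'\times[m])$ our entry is a function $\varphi(x_1,\dots,x_m)$ of one index of each colour. It has one value if these form a block, and, by minimality, a second value in all other cases.

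We claim that a separating map $\pi$ from a subarray containing $T'$ to this array sends all but at most $C$ complete blocks onto blocks, where $C$ depends only on $m$ and $|T'|$. Consider the blocks for which this fails. Discard the boundedly many whose image meets $T'$ or a block met by $\pi(T')$. Classify the rest by the colours of the $m$ images and their positions relative to $\pi(T')$.

The image of one block shares a block with at most $m^2$ other images. So a large class contains $B,B'$ whose images meet no common block. Replacing the first element of $B$ by that of $B'$ changes $\varphi$. It does not change the image entry, because before and after the replacement the $m$ image indices can be scattered, by minimality of $m$, and then reordered. This contradiction proves the claim.

For $X\times X$, define $q_n$ on $T'\sqcup(\NN\times\mathbb Z/n\times[m])$. In the first factor use the blocks $\{(j,i,c):c\in[m]\}$, and in the second use the blocks
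\[ \{(j,i+1,1)\}\cup\{(j,i,c):c\geq2\}. \]
The intersection graph of all these blocks is a disjoint union of $2n$-cycles. Let $a_n$ consist of $T'$ and $2C+1$ cycles. A separating map $a_n\to q_{n'}$ sends all blocks of some cycle onto blocks, so $n=n'$.

In the ordered case, draw $n$ chords of a circle whose crossing graph is an $n$-cycle, and cut the circle open. Make each chord a block, with colour $1$ at one end and the other colours at the other end. Let $q_n$ consist of $T'$ followed by infinitely many copies of this diagram, and let $a_n$ retain $T'$ and $C+1$ copies. Increasing maps preserve crossings, so again $n=n'$.
\end{proof}

\section{Reduction to Quotients of Tensors}\label{sec:rational}

In this section we assume (2). By Lemma~\ref{lem:ladder}, there is no ladder in any $X\times X\times W_k$, and hence none in $X\times W_k$.

Suppose that (3) fails. Then there are finite arrays in $X$ over algebraically closed fields in which the quotient rank of one of the tensors $y$ tends to infinity. Their ultraproduct along a nonprincipal ultrafilter is an array in $X$, on a set $M$ and over an algebraically closed field $L$. As usual, ultraproducts of subsets and of functions are called \emph{internal}.

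\subsection{Germs on boxes}

Let $I$ be a finite set of variables $x_i$, each equipped with a nonprincipal ultrafilter $U_i$ on the set of all subsets of $M$. A \emph{box} is the set of tuples with distinct coordinates in $\prod_i A_i$, where each $A_i\in U_i$ is internal. A \emph{term} is a polynomial over $L$ in
\begin{itemize}
\item values $a(x_i)$ of internal functions $a:M\to L$, and
\item entries whose indices are variables or elements of $M$, the latter being called \emph{parameters}.
\end{itemize}
A term is the evaluation of a regular function on some $X\times W_k$, where the rows in $W_k$ hold the internal functions and the coefficients. It defines a function on every box avoiding its parameters. Let $R_I$ be the ring of terms modulo those that vanish on some box. Then $R_\emptyset=L$, and $R_I\subseteq R_J$ for $I\subseteq J$.

\begin{lem}\label{lem:germ}
Let $i\in I$. A term $f$ is zero in $R_I$ if and only if $f|_{x_i=a}$ is zero in $R_{I\setminus\{i\}}$ for $U_i$-almost all $a$.
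\end{lem}

\begin{proof}
Necessity and the case $|I|=1$ are clear. Suppose that $f(a,\cdot)$ vanishes on a box $B_a$ for each $a$ in a set $G\in U_i$, but that $f\neq0$ in $R_I$. For any box $B$ in the other variables, the set of $a$ for which $f(a,\cdot)$ vanishes on $B$ is internal, and hence is not in $U_i$. We can therefore choose pairwise disjoint tuples $(a_j,b_j)$ recursively, with
\[ a_j\in G,\qquad b_j\in\bigcap_{l<j}B_{a_l},\qquad f(a_j,b_j)\neq0. \]
Then $f(a_l,b)=0$ whenever each coordinate of $b$ is taken from some $b_j$ with $j>l$. This is a ladder, a contradiction.
\end{proof}

By iteration, a term is zero in $R_I$ exactly when it vanishes almost everywhere for the Fubini product of the $U_i$, taken in any order. So $R_I$ is a domain. Let $L_I$ be its fraction field. Since inverses and roots of internal functions can be chosen internal, $R_{\{i\}}=L_{\{i\}}$ is a perfect field. Moreover:
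\begin{equation}\label{eq:disj}
\parbox{0.84\linewidth}{$L_I$ is linearly disjoint from the compositum of any family of fields $L_J$, over the compositum of the $L_{I\cap J}$.}
\end{equation}
Indeed, clear denominators in a linear relation and substitute elements of $M$ for the variables outside $I$, one at a time. By Lemma~\ref{lem:germ}, we can do this so that the relation remains valid and a nonzero coefficient remains nonzero. In particular, the perfect ring $O_I=\bigotimes_{i\in I}L_{\{i\}}$, with tensor products over $L$, is a subring of $R_I$.

Below, copies of a variable carry the same ultrafilter as that variable.

\begin{lem}\label{lem:rational}
We have $L_I=\Frac O_I$.
\end{lem}

\begin{proof}
Let $I$ be a smallest counterexample, so that $|I|\geq2$, and take a term $f\notin\Frac O_I$. Make $N$ copies of each variable. Each choice $J$ of one copy of every variable gives a copy $f_J$ of $f$. Call $J$ \emph{pure} if all its members have the same copy number.

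Consider the field generated by $O_{[N]\times I}$ and all $f_{J'}$ with $J'\neq J$. By \eqref{eq:disj} and minimality, $f_J$ is either transcendental over this field, or has the same minimal polynomial as over $\Frac O_J$. In the latter case the polynomial has a second root, as $\Frac O_J$ is perfect. So some embedding $\sigma$ of $L_{[N]\times I}$ into an algebraically closed extension fixes $O_{[N]\times I}$ and all non-pure $f_J$, and moves all pure $f_J$.

The entries on the parameters and the variables form an array in $X$ over $L_{[N]\times I}$. Pair it with its image under $\sigma$. The difference of the two values of $f$ is a ladder in $X\times X\times W_k$, a contradiction.
\end{proof}

\subsection{Removing indeterminacy}

\begin{lem}\label{lem:regular}
Let $V$ be an ultrafilter on the tuples $(x_i)_{i\in I}$ of distinct elements of $M$, with marginals $U_i$. Let $f$ be an entry in these variables, with parameter set $T$. Then there are $g,h\in O_I$ such that $hf=g$ in $R_I$ and $h\neq0$ holds $V$-almost everywhere.
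\end{lem}

\begin{proof}
By Lemma~\ref{lem:rational}, we can choose smooth affine $L$-varieties $Z_i$, with $L[Z_i]\subseteq L_{\{i\}}$, such that every entry on $T$ and copies of the variables is a rational function on the corresponding product of the $Z_i$. Put $Z=\prod_i Z_i$. Since $V$ contains all boxes, the functions vanishing $V$-almost everywhere define a scheme point $z\in Z$. It suffices to show that $f$ is regular at $z$.

Suppose not. The local ring at $z$ is factorial, so $f=g/h$ with $g,h\in L[Z]$ coprime at $z$ and $h(z)=0$. Let $D\subseteq R_{[N]\times I}$ be generated by $L[Z^N]$ and all entries on $T\sqcup([N]\times I)$. This is a finitely generated domain of dimension $N\dim Z$. Evaluation along the Fubini power $V^N$ defines a prime $\mathfrak p$ of $D$. It lies over $z$ in each factor, and by Lemma~\ref{lem:germ} it meets each $L[Z_i^N]$ trivially.

Let $\mathfrak q\subseteq\mathfrak p$ be minimal over the $N$ copies of $h$. Then $\dim D/\mathfrak q\geq N(\dim Z-1)$. The entries modulo $\mathfrak q$ form an array $\eta_N$ in $X$. Let $\Lambda_N$ be the fraction field of the image of $L[Z^N]$ in $D/\mathfrak q$. As $\mathfrak q$ also contains the copies of $g=hf$, coprimality shows that $\Lambda_N$ has transcendence degree at most $N(\dim Z-2)$ over $L$. So the entries of $\eta_N$ have transcendence degree at least $N$ over $\Lambda_N$.

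Consider the transcendence degree over $\Lambda_N$ of those entries of $\eta_N$ that have at most $m$ indices outside $T\cup T'$. Let $\delta(m,r)$ be its supremum over all $N$ and all sets $T'$ of at most $r$ indices. We have just seen that $\delta(d,0)=\infty$.

On the other hand, $\delta(1,r)\leq|I|\,r\dim Z$. To see this, fix $i\in I$. The entries on $T\cup T'\cup([N]\times\{i\})$ and the coordinate rings attached to these indices generate a subalgebra of $D$ of dimension at most $N\dim Z_i+r\dim Z$. The same bound holds modulo $\mathfrak q$, and there $L[Z_i^N]\subseteq\Lambda_N$ accounts for $N\dim Z_i$.

Hence there is an $m\geq1$ such that $\delta(m,\cdot)$ is everywhere finite, but $\delta(m+1,r)=\infty$ for some $r$. So there are arbitrarily large families of entries, algebraically independent over $\Lambda_N$, with exactly $m+1$ indices outside $T\cup T'$, where $|T'|\leq r$. We can take these $(m+1)$-sets pairwise disjoint: otherwise, adding the union of a maximal disjoint subfamily to $T'$ would contradict the finiteness of $\delta(m,\cdot)$. By the pigeonhole principle, we may assume that the entries belong to one tensor $u$ and have the same indices from $T\cup T'$ in the same positions. In the notation of ladders, they are the $u(i;i,\dots,i)$.

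For fixed $j=(j_1,\dots,j_m)$, the $u(i;j)$ have transcendence degree at most $C=\delta(1,r+m)$ over $\Lambda_N$. By Ramsey's theorem we may assume that, for $s\leq C+1$ and $i_1<\dots<i_s<\min j$, the algebraic independence of $u(i_1;j),\dots,u(i_s;j)$ depends only on $s$ and the order type of $j$. Then all $u(i;j)$ with $i<\min j$ are algebraic over the field $\Lambda'$ generated over $\Lambda_N$ by those with $i\leq C$. This field has transcendence degree at most $\delta(m,r+C)$ over $\Lambda_N$. After discarding at most that many values of $i$, every $u(i;i,\dots,i)$ is transcendental over $\Lambda'$.

Let $\Omega$ be an algebraic closure of $\Frac(D/\mathfrak q)$. The fraction field of the domain $\Omega\otimes_{\overline{\Lambda'}}\Omega$ carries two copies of $\eta_N$, which agree exactly at the entries algebraic over $\Lambda'$. So the difference of the two copies of $u$ is a ladder in $X\times X$, a contradiction.
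\end{proof}

\begin{prop}\label{prop:quot}
Condition (2) implies (3).
\end{prop}

\begin{proof}
Let $V$ be any ultrafilter on the index tuples of $y$. Treat the coordinates with principal marginals as parameters, and apply Lemma~\ref{lem:regular}. This gives finite sums $g,h$ of products of internal functions of single indices, with $hy=g$ on a box. Multiply $g$ and $h$ by the indicator functions of the sides of the box and of the parameters. Then $hy=g$ on all off-diagonal tuples, and $\{h\neq0\}\in V$.

As $V$ was arbitrary, finitely many such sets $\{h\neq0\}$ cover all off-diagonal tuples. By \L o\'s's theorem, the corresponding identities and the covering property hold in almost all of the original finite arrays. In each of these, a generic linear combination of the identities has a denominator without off-diagonal zeros. The ranks of numerator and denominator are uniformly bounded, contrary to the choice of the arrays.
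\end{proof}

\section{Degeneration to a Staircase}\label{sec:cones}

\begin{lem}\label{lem:infinite}
If $X$ has unbounded rank, then it contains a spreadable array of infinite rank.
\end{lem}

\begin{proof}
An ultraproduct gives an array in $X$ with an off-diagonal matrix $(y(\alpha,a))$ of infinite rank. Choose an ultrafilter $U$ on its columns containing no set of finite rank. We claim that for some $r$ there are arbitrarily large square submatrices $(y(\alpha_i,a_j))$ all of whose principal $s\times s$-submatrices have rank at least $s-r$.

Suppose first that the rows span an infinite-dimensional space modulo functions vanishing $U$-almost everywhere. Take $N$ rows independent in this sense. We can then choose $N$ columns successively so that all minors are nonzero, since each new minor is a nontrivial combination of the rows, evaluated at the new column.

Otherwise, after subtracting a matrix of finite rank $r$, every row vanishes on a member of $U$. On no member of $U$ do all rows vanish. So we can recursively choose a triangular submatrix with nonzero diagonal. This proves the claim.

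By the sunflower lemma, we may assume that the $\alpha_i$ share a set $T$ of indices in fixed positions and are otherwise disjoint. Make $a_i$ and the remaining indices of $\alpha_i$ into a block, and apply Lemma~\ref{lem:extract}.
\end{proof}

Now let $X$ be a cone of unbounded rank. The \emph{span} of a block array is the largest number of blocks met by the indices of a nonzero entry. Choose a spreadable array $p$ in $X$ of infinite rank and least possible span $e$.

We use the notation of \S\ref{ss:spread}, and let $\Omega$ be an algebraic closure of $F$. By Lemma~\ref{lem:indep}(b), the tensor product $\cO_I=\bigotimes_{i\in I}F_{\{i\}}$ over $\kappa$ is a subring of $F_I$. It is perfect. It is also normal, being a directed union of smooth domains over the perfect field $\kappa$. Put $\cO=\bigcup_I\cO_I$. For a given $s$, the \emph{runs} are the consecutive groups $\{1,\dots,s\},\{s+1,\dots,2s\},\dots$ of layers.

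\subsection{Poles}

\begin{lem}\label{lem:poles}
Every entry on $I$ is integral over $\cO_I$.
\end{lem}

\begin{proof}
Suppose not. We first find an entry $y$ on some $[s]$ and an irreducible $h\in\kappa[t]$ with two properties: $h$ divides the reduced denominator of a coefficient of the monic minimal polynomial $P$ of $y$ over $\kappa(t)$, and the variables of $h$ are not supported in a single layer. Note that $P$ involves only variables supported in $[s]$.

If $t_{[s]}\neq\emptyset$ for some $s\geq2$, take $y\in t_{[s]}$, replace it and its translates by their inverses in the basis $t$, and put $h=1/y$. Otherwise take a non-integral entry $y$. Then $h$ exists, because the coefficients of $P$ do not all lie in $\cO_{[s]}$.

\smallskip\noindent\emph{A valuation.}
Let $\tau$ be a variable occurring in $h$, and let $y_j,h_j,P_j,\tau_j$ be the translates to the $j$-th run. Put $t'=t\setminus\{\tau_1,\tau_2,\dots\}$. Then $t'$ and the $h_j$ form a transcendence basis of $F/\kappa$. On polynomials in this basis, let $v$ be the lowest total degree in the $h_j$. Extend $v$ to a rational-valued valuation on $\Omega$.

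The leading coefficient of $h_j$ as a polynomial in $\tau_j$ has value zero, so $v(\tau_j)\geq0$. The residues of $t'$ are algebraically independent over $\kappa$, and the residue of $\tau_j$ satisfies the irreducible equation $h_j=0$. So a polynomial in the variables of the $j$-th run has positive value only if $h_j$ divides it. Thus some coefficient of $P_j$, and therefore some root $y_j'$, has negative value.

By Lemma~\ref{lem:indep}(b), the fields of the different runs are linearly disjoint over $\kappa$. The remaining variables are algebraically independent over their compositum. Hence there is a $\kappa(t)$-automorphism of $\Omega$ sending every $y_j$ to $y_j'$. Composing $v$ with it, we obtain $v(y_j)<0$ for all $j$.

If $I$ meets each run in at most one layer, then $v$ is trivial on $F_I$. Indeed, each $h_j$ involves a variable not supported in $I$. If $\tau_j$ is supported in $I$, the relation $h_j=0$ lets us exchange that variable for $\tau_j$ among the independent residues. So the variables supported in $I$ have independent residues, and $F_I$ is algebraic over the field they generate.

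\smallskip\noindent\emph{The limit array.}
Choose $n$ such that $p_n$ contains $y$. Each entry of $p_n$ is a root of a polynomial over $\kappa(t',h_1,h_2,\dots)$. Up to increasing relabelling of runs, which preserves $v$ on this field, finitely many polynomials suffice. Hence $v$ takes finitely many values on the entries of $p_n$. By Ramsey's theorem, we can pass to infinitely many runs on which these values are invariant under increasing relabelling.

Let $\mu<0$ be the minimum of $v(u)/w(u)$ over the remaining entries $u$. Scale the array by an element of value $-\mu$ and pass to the residue field. Since $X$ is a closed cone, the resulting array lies in $X$. Each of its nonzero entries comes from an entry of negative value. That entry meets some run in two layers, and meets at most $e$ positive layers. So it meets at most $e-1$ runs.

Take a nonzero entry of the new array that meets as many runs as possible. One of its indices $a$ shares its run with another of its indices, and moving $a$ alone to a new run gives zero. Since the zero pattern is invariant under increasing relabelling, we can make room for $N$ runs in the place of this one. Let $a$ range over these runs, and let the other indices from its run range over them together. We obtain a diagonal $N\times N$-matrix with nonzero diagonal.

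Regard these $N$ runs as blocks, and add to $T$ the indices of $p_n$ in layer $0$ and in the other runs met by the entry. Lemma~\ref{lem:extract} yields a spreadable array of infinite rank and span at most $e-1$, a contradiction.
\end{proof}

\subsection{Branches}

\begin{prop}\label{prop:cone}
A cone of unbounded rank contains a staircase.
\end{prop}

\begin{proof}
Let $\theta_s:\cO\to\cO_{[s]}\subseteq\Omega$ be the homomorphism that translates each $F_{\{i\}}$ to $F_{\{i'\}}$, where $i'\in[s]$ and $i'\equiv i\pmod s$.

Suppose first that some entry $y$ on $[s]$ is not in $\Frac\cO_{[s]}$, and take $s$ minimal. Then $s\geq2$ and $\partial F_{[s]}=\Frac\cO_{[s]}$. By Lemma~\ref{lem:poles} and normality, the minimal polynomial $P$ of $y$ over this field has coefficients in $\cO_{[s]}$. By perfection, it has two distinct roots $\alpha,\beta$.

Consider the translates $y_I,P_I$ for the sets $I=\{i_1<\dots<i_s\}$ with $i_c\equiv c\pmod s$. By Lemma~\ref{lem:indep}(a), $P_I$ remains irreducible after adjoining the preceding $y_J$ and the $F_{\{i\}}$ with $i\leq i_s$. By part (b), it remains so after adjoining all later $F_{\{i\}}$. Therefore
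\[ \cO[y_I:I]\cong\cO[Y_I:I]/(P_I(Y_I):I). \]
Since $\theta_s(P_I)=P$, we can extend $\theta_s$ by sending $y_I$ to $\alpha$ if $I$ is a run, and to $\beta$ otherwise. By integrality, $\theta_s$ extends further to the ring generated by $\cO$ and all entries.

Let $p_n$ contain $y$. Its image is an array in $X$ whose entries are roots of finitely many monic polynomials, so it has finitely many values. By Ramsey's theorem, on infinitely many runs its entries are invariant under increasing relabelling. The entry $y$ equals $\alpha$ on a single run, and equals $\beta$ when its layers are taken from $s$ distinct runs in increasing order. With the runs as blocks, this is a staircase.

Now suppose that every entry on every $I$ lies in $\Frac\cO_I$, and hence in $\cO_I$. Identify $p$ with the subarray on $T$ and the first blocks of the positive layers. With runs of length $d$ as blocks, the entries of $\theta_d(p)$ are invariant under increasing relabelling. We claim that $\theta_d(p)$ is a staircase.

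If not, its entries are determined by colours. Fix one of the tensors and the colours in $p$ of its indices, $l$ of which lie outside $T$. When these lie in the layers $1,\dots,l$, the entry is an element $\Phi\in F_{\{1\}}^{\otimes l}$. Write $\Phi(i_1,\dots,i_l)\in\cO$ for the result of translating its $c$-th factor to layer $i_c$.

Consider the entry with indices in arbitrary layers $i_1,\dots,i_l\in[d]$. It is fixed by $\theta_d$. By assumption, it equals the image under $\theta_d$ of the entry in the increasing layers $i_1,i_2+d,\dots,i_l+(l-1)d$. This image is $\Phi(i_1,\dots,i_l)$. By translation, the same formula holds for all layers. So for each choice of colours, the entries of $p$ are a fixed finite sum of products of functions of single indices. Then $p$ has finite rank, a contradiction.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

\subsection{The equivalences and their corollaries}

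\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (1) implies (2) and (4). Proposition~\ref{prop:quot} gives (2)$\Rightarrow$(3). By Proposition~\ref{prop:suff}, (3) implies (1), (5) and finite definability. Each of (4) and (5) implies (6) by Proposition~\ref{prop:stair}. For cones, (6) implies (7) by Proposition~\ref{prop:cone}.

By Theorem~\ref{thm:known}(b), (8) implies (7), and (7) implies (3) with denominator $1$. The completion also places $X$ in the image of some $W_k$. Then $X$ is the image of its preimage, which gives (8).
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:secant} and~\ref{cor:decide}]
A staircase has two different entries with the same colours. Keeping only those colours, we may assume $|T|+m\leq d$. For given $T$ and $m$, the block arrays invariant under increasing relabelling form a finite-dimensional affine space, in which the staircases in $X$ form a locally closed subset. Finitely many orbits of equations for $X$ give explicit equations for this subset, and its emptiness can be tested with Gr\"obner bases. This proves Corollary~\ref{cor:decide}.

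If $X$ has bounded rank, then so does $\overline{X+X}$, which is therefore Noetherian. Otherwise, by the Nullstellensatz, $X$ contains a staircase over $K$. Choose $\lambda\in K$ such that, for each weight $w$, the sum $\alpha+\lambda^w\beta$ determines the pair $(\alpha,\beta)$ of values of the staircase. In each array $q_n$ of Proposition~\ref{prop:stair}, scale the second factor by $\lambda$ and add it to the first.

The resulting arrays lie in $X+X$ and have entries in one finite subset of $K$. So the restrictions of those with $n\geq n_0$ form a closed subscheme. Since $a_n$ is not a restriction of $q_{n'}$ for $n\neq n'$, these subschemes strictly decrease with $n_0$.
\end{proof}

\subsection{Irreducible varieties}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
The generic point of $X$ is a spreadable array, to which we apply \S\ref{ss:spread}. Suppose that $t_I=\emptyset$ whenever $|I|\geq2$. Then the entries on $N$ indices in distinct layers are algebraic over a fixed finitely generated subfield of $\kappa$ and a fixed number of variables per layer. So $\dim X([N])=O(N)$.

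Otherwise, take $y\in t_{[s]}$ with $s\geq2$, and choose $p_n$ containing $y$. There are a finitely generated subfield $\kappa_0\supseteq K$ of $\kappa$ and a union $t^0\ni y$ of finitely many translation classes in $t$ with the following property. Each entry of $p_n$ satisfies a translate of one of finitely many monic polynomials over $\kappa_0(t^0)$, involving only variables supported in the layers that it meets.

Let $G$ be a graph on $\{s-1,s,\dots\}$. For $u\in t^0\cap t_{[l]}$ and $I=\{i_1<\dots<i_l\}$, substitute
\[ u_I\longmapsto\sum_{\rho=1}^{2^d}\ \prod_{c=1}^l x(u,\rho,c,i_c), \]
where the $x$'s are new variables. If $u=y$ and $I=[s-2]\cup\{i,j\}$ for an edge $ij$ of $G$, add a further variable $\varepsilon_{ij}$. The displayed expressions supported in any $d$ layers can take arbitrary values simultaneously, so no denominator of our monic polynomials becomes zero. By integrality, the substitution extends to the entries of $p_n$. This gives an array $p_G$ in $X$.

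Let $Y_g$ be the closure of all finite restrictions of the $p_G$ with $G$ of girth greater than $2g$. These form a descending chain of closed subschemes. Let $b_g(N)$ be the largest number of edges of such a graph on $N$ vertices. The restrictions to $N$ indices give finitely many scheme points, since up to renaming variables their entries are roots of finitely many polynomials. Counting variables gives, for a constant $C$,
\[ \dim Y_g([N])\leq CN+b_g(N),\qquad \dim Y_g([CN])\geq b_g(N). \]
The second inequality holds because the entries containing the $\varepsilon_{ij}$ as summands are algebraically independent. By the Moore bound and Erd\H os's deletion argument \cite{Bo}, $b_g(N)$ lies between positive multiples of $N^{1+1/(2g)}$ and $N^{1+1/g}$ for large $N$. Hence $Y_g\neq Y_{3g}$ for all $g$, and $X$ is not Noetherian.

Finally, consider a morphism of tensor spaces. If it involves only source tensors of order at most one, then its image closure is Noetherian by \cite{DEFM}. Otherwise, some target entry involves a source variable with two distinct indices $i,j$. Fix the other indices of the entry, and let $i$ and $j$ range over disjoint $N$-element sets. Each of the resulting $N^2$ polynomials involves a variable absent from the others, so they are algebraically independent. Thus the image closure has superlinear dimension growth, and is not Noetherian.
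\end{proof}

\end{document}
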